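\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Globally $F$-regular type and log Fano type]{Potentially klt pairs of globally $F$-regular type are of log Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}
\newtheorem{stepc}{Step}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
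\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\begin{abstract}
Schwede and Smith asked whether a projective pair of globally $F$-regular type is of log Fano type. We answer this affirmatively, in every dimension, for potentially klt pairs. These include all klt pairs with nef anti-log canonical divisor. We also answer it for varieties having a plt complement with irreducible reduced part. The main point is that the anticanonical volume of a potentially klt pair is unchanged by reduction modulo almost every prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Varieties are complex unless a field of positive characteristic is mentioned, and all boundaries have rational coefficients.

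The subject of this paper is a question of Schwede and Smith. A projective pair $(X,\Delta)$ is of \emph{log Fano type} if there is $\Gamma\geq0$ such that $(X,\Delta+\Gamma)$ is klt and $-(K_X+\Delta+\Gamma)$ is ample. It is proved in \cite{ss} that such a pair becomes globally $F$-regular modulo almost every prime, and \cite[Question 7.1]{ss} asks for the converse. This would be the global counterpart of the theorem of Hara--Watanabe \cite{hw-f} on klt singularities.

A globally $F$-regular pair in characteristic $p$ is itself of log Fano type \cite{ss}. However, the denominators of the boundary obtained in this way grow with $p$, so the boundary cannot be lifted to characteristic zero. It is not even clear that $-(K_X+\Delta)$ is big, because its volumes modulo $p$ might be positive and tend to zero.

The converse is known for surfaces by Okawa \cite{okawa}, Gongyo--Takagi \cite{gt} and Hwang--Park \cite{hp}. In higher dimension it is known under finite generation hypotheses: see Gongyo--Okawa--Sannai--Takagi \cite{gost} for Mori dream spaces, and Chiecchio--Enescu--Miller--Schwede \cite{cems} for the local statement. Ajit--Apsley \cite{aa} recently characterized varieties of Fano type by a uniform lower bound on $F$-signatures modulo $p$.

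We assume neither finite generation nor any uniform positivity. Our hypothesis concerns only singularities. A pair is \emph{potentially klt}, a notion due to Choi--Park \cite{cp}, if $-(K_X+\Delta)$ is pseudo-effective and its asymptotic base locus has klt singularities (Definition \ref{defn--pklt}). Every pair of log Fano type is potentially klt. So is every klt pair for which $-(K_X+\Delta)$ is nef, and every pair having a klt complement. Our main result is the following.

\begin{thm}[=Theorem \ref{thm--main}]\label{thm--intro-main}
Let $(X,\Delta)$ be a projective pair of dense globally $F$-regular type. If $(X,\Delta)$ is potentially klt, then it is of log Fano type.
\end{thm}

We do not answer the question of Schwede and Smith in full. What remains, by Theorem \ref{thm--intro-main}, is to show that pairs of globally $F$-regular type are potentially klt. We can do this when there is a complement with a single lc place.

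\begin{thm}[=Theorem \ref{thm--plt}]\label{thm--intro-plt}
Let $X$ be a normal projective variety of dense globally $F$-regular type. Suppose that there is a plt pair $(X,B)$ such that $K_X+B\sim_\Q0$ and $\lfloor B\rfloor$ is irreducible. Then $X$ is of Fano type.
\end{thm}

\begin{cor}[=Corollary \ref{cor--smooth}]
Let $X$ be a smooth projective variety of dense globally $F$-regular type. If $-K_X$ is nef, or if some linear system $|-mK_X|$ with $m>0$ has a smooth irreducible member, then $X$ is of Fano type.
\end{cor}

Theorem \ref{thm--intro-main} is a consequence of the next statement, in which Frobenius splittings do not appear.

\begin{thm}[=Theorem \ref{thm--vol}]\label{thm--intro-vol}
Let $(X,\Delta)$ be a potentially klt pair. Then its general reduction $(X_s,\Delta_s)$ to positive characteristic satisfies
$$\vol(-(K_{X_s}+\Delta_s))=\vol(-(K_X+\Delta)).$$
\end{thm}

Let us describe the proof. Put $D=-(K_X+\Delta)$. The essential case is the one where $D$ is not big. There are two parts.

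First we construct a birational contraction of $X$ on which $D$ becomes nef (Theorem \ref{thm--nefmodel}). It was known that a $D$-MMP with scaling can be run on a potentially klt pair \cite{cjk}; the issue is to reach a nef model. We adapt the argument by which Hacon--Wang \cite{haconwang}, building on work of OpenAI, bound Cartier indices along a log MMP with scaling. The method of Section \ref{sec3} is theirs. They use that discrepancies increase along the program. In our situation discrepancies decrease, and the potentially klt condition supplies the required lower bound.

On the nef model the volume is an intersection number. This does not finish the proof, since a nef divisor can fail to be nef modulo infinitely many primes (see \cite{langer-nef}). The second part excludes this for anti-log canonical divisors, by a gap theorem in positive characteristic.

\begin{thm}[=Theorem \ref{thm--gap}]\label{thm--intro-gap}
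For positive integers $n$, $r$ and $V$ there are numbers $\epsilon_0>0$ and $p_0$ with the following property. Let $(X,\Delta)$ be an $n$-dimensional projective $F$-pure pair over an algebraically closed field of characteristic $p\geq p_0$, and put $D=-(K_X+\Delta)$. Suppose that $rD$ is Cartier. Let $H$ be a very ample divisor such that $H^n\leq V$ and $H-D$ is nef. If $D+\epsilon_0H$ is nef, then $D$ is nef.
\end{thm}

To prove Theorem \ref{thm--intro-gap}, we suppose that $D+\epsilon H$ is nef and not ample for a very small $\epsilon>0$, and we take a component $Z$ of its null locus. The degree of $Z$ must be large. One would like to contradict this by cutting down to $Z$ through $F$-pure centers of bounded degree, using $F$-adjunction \cite{schwede-adj}. Such centers need not exist, because an $F$-pure threshold can have $p$ in its denominator. We replace them by ideals which are generated in bounded degree and whose slopes along $Z$ are at least $-c\epsilon$, for a bounded constant $c$. Bend-and-break shows that any such ideal can be enlarged to another one whose zero locus has smaller dimension along $Z$. This cannot go on indefinitely.

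Two of the results that we quote come from recent preprints. They are stated as Theorem \ref{thm--oai} and Theorem \ref{thm--gmm}. The second is used only for Theorem \ref{thm--intro-plt}, and neither is used for Theorem \ref{thm--intro-gap}.

The paper is organized as follows. Section \ref{sec2} contains definitions and preparatory lemmas. The nef model is constructed in Section \ref{sec3}, and the gap theorem is proved in Section \ref{sec4}. In Section \ref{sec5} we deduce the main results and two corollaries.

\section{Preliminaries}\label{sec2}

This section fixes notation and records the tools used later.

\subsection{Pairs and asymptotic vanishing orders}

A \emph{pair} $(X,\Delta)$ is a normal variety with an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. For singularities of pairs we follow \cite{km}. A normal projective variety is of \emph{Fano type} if it carries a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample.

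A \emph{valuation} always means a divisorial valuation $v=c\cdot\ord_E$, where $E$ is a prime divisor over $X$ and $c\in\R_{>0}$. It is \emph{integral} if $c\in\Z$. Its log discrepancy is $A_{X,\Delta}(v)=c(1+a(E,X,\Delta))$. If $(X,\Delta)$ is klt and $W\to X$ is a log resolution, then there is $\delta>0$ with
\begin{equation}\label{eq--compare}
A_{X,\Delta}(v)\geq\delta A_W(v)\qquad\text{for all }v.
\end{equation}

For a big $\Q$-Cartier divisor $L$ on a normal projective variety, $\sigma_v(L)$ is the infimum of $v(G)$ over all effective $G\sim_\Q L$. For a pseudo-effective $L$, it is the increasing limit of $\sigma_v(L+tH)$ as $t\to0+$, where $H$ is ample. The function $\sigma_v$ is subadditive, vanishes on nef divisors, and is invariant under birational pullback. If $g$ is a projective birational morphism and $E\geq0$ is a $g$-exceptional $\Q$-Cartier divisor, then
\begin{equation}\label{eq--exc}
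\sigma_v(g^*L+E)=\sigma_v(L)+v(E).
\end{equation}
On a smooth variety, $N_\sigma(L)=\sum_P\sigma_P(L)P$ is a finite sum, and $\sigma_v(L)\geq v(N_\sigma(L))$. See \cite[Chapter III]{nakayama} for these facts.

\begin{defn}\label{defn--pklt}
A projective klt pair $(X,\Delta)$ is \emph{potentially klt} if $D=-(K_X+\Delta)$ is pseudo-effective and there is $\lambda<1$ such that
$$\sigma_v(D)\leq\lambda A_{X,\Delta}(v)\qquad\text{for all }v.$$
\end{defn}

The original definition in \cite{cp} asks that $A_{X,\Delta}(E)-\sigma_E(D)$ be bounded away from zero on prime divisors $E$ over $X$. For the comparison of the two conditions see \cite{cjk}. We use only Definition \ref{defn--pklt}.

The stabilization argument in the next lemma goes back to Hacon \cite{hacon}.

\begin{lem}\label{lem--approx}
Let $\pi\colon W\to X$ be a projective resolution of a normal projective variety. Let $H$ be an ample Cartier divisor and $D$ a pseudo-effective $\Q$-Cartier divisor on $X$. There is a divisor $G$ on $W$ with the following property. For every $m>0$ such that $mD$ is Cartier, there are an ideal $0\neq\fj_m\subset\cO_W$ and a number $t_m>0$ such that $\fj_m\otimes\cO_W(m\pi^*D+G)$ is globally generated and
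$$v(\fj_m)\leq m\sigma_v(D+tH)\leq m\sigma_v(D)\leq v(\fj_m)+A_W(v)$$
for all $v$ and all rational $t\in(0,t_m]$.
\end{lem}

\begin{proof}
Put $G=K_W+\pi^*H+(\dim X+1)H_W$, where $H_W$ is very ample. For rational $t\in(0,1/m]$, consider the asymptotic multiplier ideal $\mathcal{J}_t=\mathcal{J}(\|m\pi^*(D+tH)\|)$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\mathcal{J}_t\otimes\cO_W(m\pi^*D+G)$ is globally generated. The ideals $\mathcal{J}_t$ decrease as $t$ decreases, and they are determined by subspaces of $H^0(W,m\pi^*D+G)$. Hence they are equal to one ideal $\fj_m$ for all small $t$.

By subadditivity and the definition of multiplier ideals \cite[Chapter 11]{laz},
$$v(\mathcal{J}_t)\leq m\sigma_v(D+tH)\leq v(\mathcal{J}_t)+A_W(v).$$
Letting $t\to0$ in the second inequality completes the proof.
\end{proof}

\begin{lem}\label{lem--boundary}
Let $(X,\Delta)$ be a projective klt pair, $H$ an ample Cartier divisor, and $D$ a pseudo-effective $\Q$-Cartier divisor with $\sigma_v(D)\leq\lambda A_{X,\Delta}(v)$ for all $v$. Let $c$ and $t$ be positive rational numbers with $c\lambda<1$. Then there is an effective $\Gamma\sim_\Q c(D+tH)$ such that $(X,\Delta+\Gamma)$ is klt.
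\end{lem}

\begin{proof}
Apply Lemma \ref{lem--approx} to a log resolution. Choose an integer $a>0$ and a divisor $G'\geq0$ with $G+G'\sim a\pi^*H$. By (\ref{eq--compare}), there is $C$ with $v(G')\leq CA_{X,\Delta}(v)$ for all $v$. For large divisible $m$ we get
$$\frac cm\bigl(v(\fj_m)+v(G')\bigr)\leq\Bigl(c\lambda+\frac{cC}m\Bigr)A_{X,\Delta}(v)<A_{X,\Delta}(v).$$
Let $G_m$ be the divisor of a general section of $\fj_m\otimes\cO_W(m\pi^*D+G)$. Then $\frac cm(G_m+G')=\pi^*\Gamma'$ for an effective $\Gamma'\sim_\Q c(D+\frac amH)$. By Bertini's theorem, $(X,\Delta+\Gamma')$ is klt. We add to $\Gamma'$ a general effective divisor $\Q$-linearly equivalent to $c(t-\frac am)H$.
\end{proof}

\begin{lem}[cf.~\cite{cp}]\label{lem--bigfano}
A potentially klt pair $(X,\Delta)$ such that $D=-(K_X+\Delta)$ is big is of log Fano type.
\end{lem}

\begin{proof}
Write $D\sim_\Q aH+E$ with $H$ ample and Cartier, $a>0$ and $E\geq0$. Fix a rational $c>1$ with $c\lambda<1$. Then fix a rational $u\in(0,1)$ such that $(X,\Delta+\frac{uc}{c-1}E)$ is klt. Take $\Gamma$ as in Lemma \ref{lem--boundary} with $t=ua$, and put $\Gamma'=\frac{1-u}c\Gamma+uE$. By convexity $(X,\Delta+\Gamma')$ is klt, and $-(K_X+\Delta+\Gamma')\sim_\Q u^2aH$.
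\end{proof}

The following theorem is due to OpenAI. We take the statement from \cite{haconwang}.

\begin{thm}[{see \cite[Theorem 4.1]{haconwang}}]\label{thm--oai}
Let $(U_j,o_j)$ be a sequence of algebraic Gorenstein klt germs of a fixed dimension $n\geq2$. Suppose that a finite cyclic group $G_j$ acts on an affine representative of $U_j$ and fixes $o_j$, and that the canonical sheaf has a semi-invariant generator at $o_j$. Let $\gamma_j\in G_j$. After passing to a subsequence, there are a constant $C$, an integer $l>0$, and divisorial valuations $w_j$ centered at $o_j$ such that
\begin{itemize}
\item $A_{U_j}(w_j)\leq C$, and
\item $w_j(h)\equiv la\pmod\Z$ for every nonzero semi-invariant rational function $h$ whose character takes the value $e^{2\pi\sqrt{-1}a}$ at $\gamma_j$.
\end{itemize}
\end{thm}

The next statement combines the existence of good minimal models (\cite{oai-abund}, \cite[Theorem 1.1]{hjl}) with \cite[Theorem 4.1]{birkar-flip}.

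\begin{thm}\label{thm--gmm}
Let $(X,B)$ be a projective $\Q$-factorial dlt pair with $K_X+B$ pseudo-effective. Then some $(K_X+B)$-MMP ends with a model on which the log canonical divisor is semi-ample.
\end{thm}

\subsection{Reduction to positive characteristic}

Finitely many varieties, morphisms and divisors over $\C$ can be spread out over a finitely generated subring $R\subset\C$. For a closed point $s\in\Spec R$, the subscript $s$ denotes the geometric fiber over $s$. A statement holds for \emph{general} $s$ if it holds at all closed points of a nonempty open subset. We enlarge and localize $R$ freely. A pair is of \emph{dense globally $F$-regular type} if $(X_s,\Delta_s)$ is globally $F$-regular \cite{ss} for a dense set of closed points $s$.

In characteristic $p$, we write $F$ for the absolute Frobenius morphism and put $q=p^e$. Suppose that $D=-(K_X+\Delta)$ has Cartier index prime to $p$. Whenever $(q-1)D$ is Cartier, the trace of $F^e$ gives a map
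$$\phi_e\colon F^e_*\cO_X((q-1)D)\longrightarrow\cO_X.$$
We call $(X,\Delta)$ \emph{$F$-pure} if these maps are surjective. This is sharp $F$-purity in the sense of \cite{schwede-adj}.

\begin{rem}\label{rem--F}
We need the following known facts.
\begin{enumerate}[(1)]
\item If a projective pair $(X,\Delta)$ in characteristic $p$ is globally $F$-regular, then $-(K_X+\Delta)$ is big \cite[Theorem 4.3]{ss}.
\item The general reduction of a klt pair is strongly $F$-regular, and in particular $F$-pure \cite{takagi}.
\item A $\Q$-Gorenstein variety of dense globally $F$-regular type is klt \cite{hw-f}.
\item Being of dense globally $F$-regular type passes to small birational models and to images of contractions \cite[Lemma 2.14]{gost}. Hence it is preserved by the steps of an MMP.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem--lift}
Let $L$ be a $\Q$-Cartier divisor on a normal projective variety $X$, let $E$ be a prime divisor over $X$, and let $a\geq0$. Suppose that for a dense set of $s$ there is an effective $G_s\sim_\Q L_s$ with $\ord_{E_s}(G_s)\leq a$. Then $L$ is pseudo-effective and $\sigma_E(L)\leq a$.
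\end{lem}

\begin{proof}
We may assume that $X$ is smooth and that $E$ lies on $X$. Let $H$ be very ample, let $mL$ be Cartier, and put $M=K_X+mL+(\dim X+1)H$. The test ideal $\tau(X_s,mG_s)$ has order at most $ma$ along $E_s$, and its twist by $M_s$ is globally generated \cite[Theorem 4.1]{mustata}. Thus
$$h^0\bigl(M_s-(\lfloor ma\rfloor+1)E_s\bigr)<h^0(M_s)$$
for a dense set of $s$. For general $s$ both sides agree with their values on $X$. So some member of $|M|$ has multiplicity at most $ma$ along $E$. Now let $m\to\infty$.
\end{proof}

\subsection{Slopes in positive characteristic}

Let $Z$ be a normal projective variety of dimension $d\geq1$ over an algebraically closed field of characteristic $p$. Let $\deg$ be a positive multiple of the intersection number with $P^{d-1}$, for an ample $\Q$-divisor $P$. Slopes are insensitive to subsets of codimension two, so sheaves may be considered on the smooth locus. Pullbacks and tensor products are taken modulo torsion. For a torsion-free sheaf $\cE$ put
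$$L_{\max}(\cE)=\lim_{e\to\infty}\frac{\mu_{\max}(F^{e*}\cE)}{p^e},\qquad L_{\min}(\cE)=\lim_{e\to\infty}\frac{\mu_{\min}(F^{e*}\cE)}{p^e}.$$
We set $\mu_{\min}(0)=L_{\min}(0)=+\infty$.

A nonzero map $\cE\to\cE'$ forces $L_{\min}(\cE)\leq L_{\max}(\cE')$. Both invariants are additive on tensor products \cite[Theorems 2.7 and 6.1]{langer}. That reference treats smooth varieties with nef polarizations; the normal case follows by pulling back to an alteration, which multiplies both invariants by its degree. We also need the following form of \cite[Corollary 6.2]{langer}.

\begin{lem}\label{lem--langer}
Put $\omega=\max\{L_{\max}(\Omega_Z),0\}$. If $\cE\neq0$ has rank at most $\rho$ and $p\geq3\rho$, then $L_{\max}(\cE)-\mu_{\max}(\cE)$ and $\mu_{\min}(\cE)-L_{\min}(\cE)$ are at most $3\rho\omega/p$.
\end{lem}

\begin{proof}
Let $\theta$ be the supremum of $L_{\max}-L_{\min}$ over all semistable sheaves of rank at most $\rho$. It is enough to show that $\theta\leq3\rho\omega/p$. Let $\cE$ be such a sheaf. Let $\cE_1\subset\dots\subset\cE_k$ be the Harder--Narasimhan filtration of $F^*\cE$, with slopes $\mu_1>\dots>\mu_k$. By Cartier descent, the canonical connection induces nonzero linear maps $\cE_i\to(F^*\cE/\cE_i)\otimes\Omega_Z$ for $i<k$.

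By embedding $\Omega_Z$ in a sum of line bundles, we see that $\mu_i-\mu_{i+1}$ is bounded independently of $\cE$. Iterating and summing a geometric series, we find that $\theta$ is finite. The same maps give $\mu_i-\mu_{i+1}\leq\omega+2\theta$. Therefore $p\theta\leq(\rho-1)(\omega+2\theta)+2\theta$, which implies the claim.
\end{proof}

\section{Anticanonical minimal models}\label{sec3}

In this section we construct the nef model. Lemma \ref{lem--countable} and Step \ref{step--index} below follow \cite[Sections 1.1 and 3]{haconwang}.

\begin{lem}\label{lem--countable}
In the situation of Lemma \ref{lem--approx}, there is a countable set $\Sigma\subset\R$ with the following property. Every sequence of integral valuations $v_j$ with $A_W(v_j)$ bounded has a subsequence along which $\sigma_{v_j}(D)$ converges to an element of $\Sigma$.
\end{lem}

\begin{proof}
Fix integers $m_i\to\infty$ with $m_iD$ Cartier. Choose birational morphisms of smooth projective varieties $\cdots\to W_2\to W_1\to W$ such that $\fj_{m_i}\cO_{W_i}$ is invertible. Let $\Sigma$ be the group generated by the numbers $\sigma_P(D)$, where $P$ is a prime divisor on some $W_i$. Each $W_i$ contributes finitely many nonzero numbers, so $\Sigma$ is countable.

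Suppose that $A_W(v_j)\leq C$. The numbers $v_j(K_{W_i/W})$ are integers in $[0,C]$. After passing to a diagonal subsequence, for each $i$ they are equal to a constant $b_i$ for $j\gg0$. The sequence $b_i$ is non-decreasing, so it is constant from some index $i_0$ on.

Fix $i\geq i_0$. For $j\gg0$ we have $v_j(K_{W_i/W_{i_0}})=0$, so $W_i\to W_{i_0}$ is an isomorphism at the center of $v_j$. Thus $\fj_{m_i}\cO_{W_{i_0}}$ is invertible at that center. Let $N$ be the divisor $N_\sigma$ of the pullback of $D$ to $W_{i_0}$. Summing over the prime divisors $P$ on $W_{i_0}$, we get
$$v_j(\fj_{m_i})=\sum_P\ord_P(\fj_{m_i})\,v_j(P)\leq m_i\,v_j(N).$$
By Lemma \ref{lem--approx}, $0\leq\sigma_{v_j}(D)-v_j(N)\leq C/m_i$ for $j\gg0$. Hence $\sigma_{v_j}(D)-v_j(N)\to0$.

Finally, for each component $P$ of $N$, the integers $v_j(P)$ are bounded because $A_{W_{i_0}}(v_j)\leq C$. So $v_j(N)$ is a constant element of $\Sigma$ along a subsequence.
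\end{proof}

\begin{thm}\label{thm--nefmodel}
Let $(X,\Delta)$ be a potentially klt pair and put $D=-(K_X+\Delta)$. Then there are a projective klt pair $(X',\Delta')$ and a common resolution $f\colon Y\to X$, $g\colon Y\to X'$ such that $D'=-(K_{X'}+\Delta')$ is nef and
$$f^*D=g^*D'+E$$
for an effective $g$-exceptional $\Q$-divisor $E$.
\end{thm}

\begin{proof}
We may assume that $n=\dim X\geq2$. After a small $\Q$-factorialization we may assume that $X$ is $\Q$-factorial. Fix an ample Cartier divisor $H$ and a log resolution $W\to X$. Let $\lambda$ be as in Definition \ref{defn--pklt}.

\begin{stepa}
We construct approximate models $X_t$.

Fix a rational $u>0$ with $(1+u)\lambda<1$. For each rational $t>0$, Lemma \ref{lem--boundary} gives an effective $\Gamma\sim_\Q(1+u)D+utH$ with $(X,\Delta+\Gamma)$ klt. The divisor $K_X+\Delta+\Gamma\sim_\Q u(D+tH)$ is big. By \cite[Theorem 1.2]{bchm} it has a $\Q$-factorial log terminal model $X\dashrightarrow X_t$. Let $\Delta_t$, $D_t$ and $H_t$ be the pushforwards of $\Delta$, $D$ and $H$.

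On a common resolution $f\colon Y\to X$, $g\colon Y\to X_t$ we have
$$f^*(D+tH)=g^*(D_t+tH_t)+N_t,$$
where $D_t+tH_t$ is nef and $N_t\geq0$ is $g$-exceptional. By the negativity lemma, $g^*H_t-f^*H$ is effective and $g$-exceptional. Hence
$$E_t:=f^*D-g^*D_t=N_t+t(g^*H_t-f^*H)$$
is $g$-exceptional and $E_t\geq N_t$. By (\ref{eq--exc}),
$$\sigma_v(D+tH)=v(N_t)\leq v(E_t)=\sigma_v(D)-\sigma_v(D_t).$$
Together with Lemma \ref{lem--approx}, this gives
\begin{equation}\label{eq--small}
0\leq\sigma_v(D_t)=\sigma_v(D)-v(E_t)\leq\frac{A_W(v)}m\qquad\text{for }t\leq t_m.
\end{equation}
Moreover, by (\ref{eq--compare}) there is $\delta>0$, independent of $t$ and $v$, such that
\begin{equation}\label{eq--lower}
A_{X_t,\Delta_t}(v)=A_{X,\Delta}(v)-v(E_t)\geq(1-\lambda)A_{X,\Delta}(v)\geq\delta A_W(v).
\end{equation}
In particular $(X_t,\Delta_t)$ is klt. From now on we take $t=1/j$ and write $X_j$, $\Delta_j$, $D_j$, $E_j$.
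\end{stepa}

\begin{stepa}\label{step--index}
We show that there is an integer $r>0$ such that $rD_j$ is Cartier for all $j$.

Fix $d>0$ with $dD$ Cartier, so that each $dD_j$ is an integral Weil divisor. If the claim fails, then along a subsequence there are closed points $x_j\in X_j$ at which the Cartier index $r_j$ of $dD_j$ tends to infinity.

The classes of $K_{X_j}$ and $dD_j$ generate a finite subgroup of the local class group at $x_j$. Let $U_j$ be the corresponding abelian cover of an affine neighborhood of $x_j$. It is \'etale in codimension one, it is Gorenstein and klt, and it has a single point $o_j$ over $x_j$. Its canonical sheaf has a semi-invariant generator. The pullback of $dD_j$ is the divisor of a semi-invariant rational function $h_j$, whose character $\chi_j$ has order $r_j$.

Let $\Sigma$ be as in Lemma \ref{lem--countable}, and pick a real number $a$ outside the $\Q$-span of $\Sigma\cup\{1\}$. Choose $a_j\in\frac1{r_j}\Z$ with $a_j\to a$. Choose $\gamma_j$ in the Galois group with $\chi_j(\gamma_j)=e^{2\pi\sqrt{-1}a_j}$. We apply Theorem \ref{thm--oai} to the groups $\langle\gamma_j\rangle$ and obtain $C$, $l$ and $w_j$.

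Let $v_j$ be the restriction of $w_j$ to $\C(X)$. It is integral, since invariant functions have trivial character. By (\ref{eq--lower}) and the ramification formula,
$$\delta A_W(v_j)\leq A_{X_j,\Delta_j}(v_j)\leq A_{X_j}(v_j)=A_{U_j}(w_j)\leq C.$$
By Lemma \ref{lem--countable} and (\ref{eq--small}), we may assume that $v_j(E_j)$ converges to some $b\in\Sigma$. On the other hand,
$$d\,v_j(E_j)=v_j(dD)-w_j(h_j)\equiv-la_j\pmod\Z.$$
In the limit we get $db+la\in\Z$, contrary to the choice of $a$.
\end{stepa}

\begin{stepa}
We show that $D_j$ is nef for $j\gg0$, which proves the theorem.

Put $c=2nr+3$. By (\ref{eq--small}) and (\ref{eq--lower}), for $j\gg0$ we have $\sigma_v(D_j)\leq\frac1{2c}A_{X_j,\Delta_j}(v)$ for all $v$. Fix such $j$ and an ample Cartier divisor $H'$ on $X_j$. By Lemma \ref{lem--boundary}, for every rational $t>0$ there is a klt pair on $X_j$ whose log canonical divisor is $\Q$-linearly equivalent to
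$$M_t=(c-1)D_j+ctH'.$$
Suppose that $D_j$ is not nef. Then some extremal ray of $\overline{NE}(X_j)$ is $D_j$-negative. For small $t$ we have $M_t\leq(c-2)D_j<0$ on this ray. By the cone theorem \cite[Theorem 3.7]{km}, the ray contains a curve $B$ with $-M_t\cdot B\leq2n$. Since $-D_j\cdot B\geq1/r$, we obtain $c-2\leq2nr$. This is a contradiction.\qedhere
\end{stepa}
\end{proof}

\section{A gap for nef thresholds in positive characteristic}\label{sec4}

In this section varieties are defined over an algebraically closed field of characteristic $p>0$.

\begin{thm}\label{thm--gap}
For positive integers $n$, $r$ and $V$ there are numbers $\epsilon_0>0$ and $p_0>r$ with the following property. Let $(X,\Delta)$ be an $n$-dimensional projective $F$-pure pair in characteristic $p\geq p_0$, and put $D=-(K_X+\Delta)$. Suppose that $rD$ is Cartier. Let $H$ be a very ample divisor such that $H^n\leq V$ and $H-D$ is nef. If $D+\epsilon_0H$ is nef, then $D$ is nef.
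\end{thm}

\begin{proof}
Suppose that $D$ is not nef. Then there is $\epsilon\in(0,\epsilon_0]$ such that
$$\alpha=D+\epsilon H$$
is nef and not ample. We assume $\epsilon_0\leq1/(8n)$. During the proof we impose finitely many further upper bounds on $\epsilon_0$ and lower bounds on $p_0$, all depending only on $n$, $r$ and $V$.

Let $Z$ be an irreducible component of the augmented base locus $\mathbf{B}_+(\alpha)$, with generic point $z$ and ideal sheaf $I_Z$. By Nakamaye's theorem (\cite{cmm}, \cite{birkar-aug}), $\dim Z\geq1$ and $\alpha^{\dim Z}\cdot Z=0$. Choose a small $\delta>0$ such that $\alpha'=\alpha-\delta H$ is a $\Q$-divisor whose stable base locus is $\mathbf{B}_+(\alpha)$.

Let $\nu\colon\bar Z\to X$ be the normalization of $Z$. For an ample $\Q$-divisor $P=\alpha+tH$ and a divisor $M$ on $\bar Z$, put
$$\deg M=\frac{M\cdot(\nu^*P)^{\dim Z-1}}{\nu^*H\cdot(\nu^*P)^{\dim Z-1}}.$$
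We omit $\nu^*$ for divisors coming from $X$. Since $\alpha^{\dim Z}\cdot Z=0$, expanding in powers of $t$ shows that $\deg\alpha\to0$ as $t\to0$. We fix $t$ so that
\begin{equation}\label{eq--deg}
\deg H=1,\qquad0\leq\deg\alpha\leq\epsilon^2,\qquad\deg\alpha'\leq0,\qquad\deg D\geq-\epsilon.
\end{equation}
All slopes on $\bar Z$ refer to this degree. For a coherent sheaf $\cG$ on $X$, we write $\bar\cG$ for $\nu^*\cG$ modulo torsion.

\begin{stepb}\label{step--adj}
We prove an adjunction inequality. There is a number $b$, independent of $e$, $\cG$ and $\cQ$, with the following property. If $\cG$ is coherent on $X$, if $\cQ$ is torsion-free on $\bar Z$, and if there is a nonzero map $\psi\colon F^e_*\cG\to\nu_*\cQ$, then
\begin{equation}\label{eq--adj}
L_{\min}(\bar\cG)\leq qL_{\max}(\cQ)-(q-1)\deg K_{\bar Z}+b.
\end{equation}

For a section $h$ of a line bundle $\cO_X(N)$, let $h\psi\colon F^e_*(\cG(-N))\to\nu_*\cQ$ be the map obtained by first multiplying by $h$. As $\cQ$ is torsion-free, such a map vanishes if and only if it vanishes at $z$. Let $\ann(\psi)\subset\cO_{X,z}$ be the ideal of all $h$ with $h\psi=0$. It is a proper ideal containing the $q$-th powers of all elements of $I_{Z,z}$.

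Suppose that $\fa\subset I_Z$ is an ideal with $\fa(N)$ globally generated. Let $k\geq0$ be maximal with $\fa_z^k\not\subset\ann(\psi)$. Then there is a section $h$ of $\fa^k(kN)$ with $h\psi\neq0$, and $\fa_z\subset\ann(h\psi)$.

We use this twice. First we take for $\fa$ the base ideal of a fixed, sufficiently divisible multiple of $\alpha'$. Since $Z$ is a component of its zero locus, $I_{Z,z}^l\subset\fa_z$ for a fixed $l$. Then we take $\fa=I_Z$, and for $N$ a fixed multiple of $H$. This time $k<l$. We obtain a nonzero map
$$F^e_*\bigl(\cG(-a\alpha'-b'H)\otimes\cO_Z\bigr)\longrightarrow\nu_*\cQ$$
with $a\geq0$, and with $b'$ bounded independently of $e$, $\cG$ and $\cQ$.

Next we multiply by a fixed nonzero section of a twist of the conductor of $\bar Z\to Z$, which increases $b'$ by a constant. This gives a nonzero $\cO_{\bar Z}$-linear map $F^e_*(\bar\cG(-a\alpha'-b'H))\to\cQ$. By duality for $F^e$, on the open set where $\bar Z$ is smooth and $\cQ$ is locally free there is a nonzero map
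$$\bar\cG(-a\alpha'-b'H)\longrightarrow F^{e*}\cQ\otimes\omega_{\bar Z}^{1-q}.$$
Since $\deg\alpha'\leq0$, the inequality (\ref{eq--adj}) follows.

By $F$-purity, the composition of $\phi_e$ with $\cO_X\to\nu_*\cO_{\bar Z}$ is nonzero. We apply (\ref{eq--adj}) to it and let $e\to\infty$. The result is
\begin{equation}\label{eq--Kupper}
\deg K_{\bar Z}\leq-\deg D\leq\epsilon.
\end{equation}
\end{stepb}

\begin{stepb}\label{step--bb}
We bound the slopes of the tangent sheaf $T$ of $\bar Z$. Put $c_0=16n^2r$. We claim that if $p\geq60n^2$, then
\begin{equation}\label{eq--Klower}
-\deg K_{\bar Z}\leq c_0\epsilon\qquad\text{and}\qquad L_{\max}(\Omega_{\bar Z})\leq c_0\epsilon.
\end{equation}
We use bend-and-break along a foliation, in the manner of Miyaoka and Shepherd-Barron \cite{sb} and Langer \cite{langer-nef}.

Put $\mu=\max\{\mu_{\max}(T),8nr\epsilon\}$. By (\ref{eq--Kupper}) we have $\deg T\geq-\epsilon$, so $\mu_{\min}(T)\geq-n\mu$. Lemma \ref{lem--langer} applied to $\Omega_{\bar Z}$ gives $\omega\leq n\mu+3n\omega/p$, and thus $\omega\leq2n\mu$. Also $-\deg K_{\bar Z}\leq n\mu$. So it suffices to prove that $\mu=8nr\epsilon$.

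Suppose that $\mu>8nr\epsilon$, and let $\cF\subset T$ be the maximal destabilizing subsheaf. By Lemma \ref{lem--langer}, $L_{\min}(\cF)\geq\frac9{10}\mu$, and $L_{\max}(T/\cF)\leq\frac{11}{10}\mu$ if $\cF\neq T$. Hence the linear maps $\cF\otimes\cF\to T/\cF$ and $F^*\cF\to T/\cF$ given by the Lie bracket and the $p$-th power vanish. So $\cF$ defines a finite purely inseparable quotient $\pi\colon\bar Z\to Z'$, and $F=\pi'\circ\pi$ for a finite morphism $\pi'\colon Z'\to\bar Z$. Outside a subset of codimension two, $Z'$ is smooth and $\pi^*K_{Z'}\sim K_{\bar Z}-(p-1)c_1(\cF)$. Therefore
$$-\deg\pi^*K_{Z'}\geq(p-1)\mu-\epsilon\geq p\mu/2.$$

Put $M=H+\epsilon^{-2}\alpha$, so that $\deg M\leq2$. The divisor $\pi'^*M$ is nef, and its pullback to $\bar Z$ is $pM$. We apply the Miyaoka--Mori theorem \cite[Theorem II.5.8]{kollar} to $\pi'^*M$ and to a general complete intersection curve in $\bar Z$ for a multiple of $P$, mapped to $Z'$. We take the image under $\pi'$ of the resulting rational curve. This is a curve $B\subset\bar Z$ with
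$$M\cdot B\leq2n\,\frac{p\deg M}{p\mu/2}\leq\frac{8n}\mu<\frac1{r\epsilon}.$$
It follows that $\epsilon H\cdot B<1/r$ and that $0\leq\alpha\cdot B<\epsilon\leq\epsilon H\cdot B$. Hence $-1/r<D\cdot B<0$. This is impossible since $rD$ is Cartier, and (\ref{eq--Klower}) is proved.

By Lemma \ref{lem--langer} again, a nonzero torsion-free sheaf $\cE$ of rank at most $\rho$ on $\bar Z$ satisfies
\begin{equation}\label{eq--strong}
L_{\max}(\cE)\leq\mu_{\max}(\cE)+\epsilon,\qquad L_{\min}(\cE)\geq\mu_{\min}(\cE)-\epsilon\qquad\text{if }p\geq3\rho c_0.
\end{equation}
\end{stepb}

\begin{stepb}\label{step--big}
Fix a $\Q$-divisor $\beta=\alpha-\tau H$ with $\frac\epsilon{4n}\leq\tau\leq\frac\epsilon{2n}$. By (\ref{eq--deg}),
\begin{equation}\label{eq--beta}
\deg\beta\leq-\frac\epsilon{8n}.
\end{equation}
We show that $\beta|_Y$ is big for every subvariety $Y\subset X$ of dimension $y\geq1$ satisfying $(4r)^n\epsilon\,(H^y\cdot Y)<1$.

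The divisors $\alpha$ and $2H-\alpha$ are nef, so $0\leq\alpha^i\cdot H^{y-i}\cdot Y\leq2^iH^y\cdot Y$. Expanding $D=\alpha-\epsilon H$, we find
$$D^i\cdot H^{y-i}\cdot Y\geq-4^n\epsilon\,(H^y\cdot Y)>-r^{-n}\qquad(0\leq i\leq y).$$
These numbers lie in $r^{-n}\Z$, so they are non-negative. Expanding $\alpha=D+\epsilon H$ now gives $\alpha^{y-1}\cdot D\cdot Y\geq0$ and $\alpha^{y-1}\cdot H\cdot Y>0$. Thus
$$\alpha^y\cdot Y\geq\epsilon\,\alpha^{y-1}\cdot H\cdot Y>y\tau\,\alpha^{y-1}\cdot H\cdot Y.$$
By Siu's inequality \cite[Theorem 2.2.15]{laz}, whose proof works in every characteristic, $\beta|_Y$ is big.
\end{stepb}

\begin{stepb}\label{step--ideal}
Let $d$ be a positive integer and let $c\geq0$. We call an ideal $I\subset\cO_X$ \emph{$(d,c)$-controlled} if
$$I\subset I_Z,\qquad I(dH)\text{ is globally generated},\qquad\mu_{\min}(\bar I)\geq-c\epsilon.$$
In this step we find $d'\geq d$ and $c'\geq c$, depending only on $n,r,V,d,c$, such that the following holds when $\epsilon$ is small and $p$ is large in terms of the same numbers:
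\begin{quote}
If $I$ is $(d,c)$-controlled and $Y\supset Z$ is an irreducible component of its zero locus, then there is a $(d',c')$-controlled ideal $J\not\subset I_Y$.
\end{quote}

By B\'ezout's theorem the degree of $Y$ is at most $Vd^n$. By Step \ref{step--big}, we may assume that $\beta|_Y$ is big. Fix $m>0$ with $m\beta$ Cartier and a nonzero section $g$ of $\cO_Y(m\beta)$. Let $\fb_j\subset\cO_X$ be the ideal of the subscheme of $Y$ defined by $g^j$. Then $\fb_j/I_Y\simeq\cO_Y(-jm\beta)$. Since $2H-\beta$ is ample, $\fb_j(2jmH)$ is globally generated for $j\gg0$.

The ideal $I$ is generated by $h^0(X,dH)\leq\rho:=Vd^n+n$ sections, so $\bar I$ has rank at most $\rho$. By (\ref{eq--strong}) we may assume that $L_{\min}(\bar I)\geq-(c+1)\epsilon$. We set
$$c_1=\rho(c+1)+1,\qquad c_2=8n(c_0+c_1+1),$$
$$c'=c_0+c_1+2,\qquad d'=\lceil\rho d+2c_2\rceil+n+3.$$

Take $e\gg0$ with $r\mid q-1$. Below, $O(1)$ denotes a quantity that stays bounded as $e\to\infty$ while all other data are fixed. For an ideal $\fa$, put
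$$\Phi(\fa)=\phi_e\bigl(F^e_*(\fa\cdot\cO_X((q-1)D))\bigr)\subset\cO_X.$$
We have $\Phi(\cO_X)=\cO_X$ and $\Phi(I^{\rho q})\subset\Phi(I^{[q]})\subset I\subset I_Y$. So there is a largest $k\geq0$ with $\Phi(I^k)\not\subset I_Y$, and $k<\rho q$.

Put $\fq_i=(I:I_Y^i)$. Then $\fq_0=I$ and $\fq_iI_Y\subset\fq_{i-1}$. For some fixed index, $\fq_i$ is trivial at the generic point of $Y$. Let $i\geq1$ be minimal with $\Phi(I^k\fq_i)\not\subset I_Y$; thus $i=O(1)$. With $j=\lceil c_2q/m\rceil$, define
$$\fa_0=I^k\fq_{i-1},\qquad\fa=\fa_0+I^k\fq_i\fb_j,\qquad J_0=\Phi(\fa_0),\qquad J=\Phi(\fa).$$
Then $J_0\subset I_Y$. Since $\fb_j$ is trivial at the generic point of $Y$, we have $J\not\subset I_Y$. It remains to check that $J$ is $(d',c')$-controlled.

\smallskip
\emph{Global generation.} The ideal $\fa$ is globally generated after twisting by $kd+2jm+O(1)$ times $H$. So $\fa((d'-n-2)qH)$ is globally generated. Hence $J(d'H)$ is a quotient of a direct sum of copies of
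$$F^e_*\cO_X\bigl((q-1)D+(n+2)qH\bigr).$$
Since $D+2H$ is ample, Serre vanishing shows that this sheaf is $0$-regular with respect to $H$ for $e\gg0$. Thus $J(d'H)$ is globally generated.

\smallskip
\emph{Vanishing along $Z$.} Put
\begin{align*}
\cG_0&=I^{\otimes k}\otimes\fq_{i-1}\otimes\cO_X((q-1)D),\\
\cG_1&=I^{\otimes k}\otimes\fq_i\otimes\cO_Y(-jm\beta)\otimes\cO_X((q-1)D).
\end{align*}
Because $I^k\fq_iI_Y\subset\fa_0$, we have surjections
$$F^e_*\cG_0\longrightarrow J_0\qquad\text{and}\qquad F^e_*\cG_1\longrightarrow J/J_0.$$
The additivity of $L_{\min}$, together with (\ref{eq--deg}) and (\ref{eq--beta}), gives
\begin{equation}\label{eq--G}
L_{\min}(\bar\cG_0)\geq-c_1q\epsilon-O(1),\qquad L_{\min}(\bar\cG_1)\geq(c_0+1)q\epsilon-O(1).
\end{equation}
Suppose that $J\not\subset I_Z$. Since $J_0\subset I_Y\subset I_Z$, we get a nonzero map $F^e_*\cG_1\to\nu_*\cO_{\bar Z}$. By (\ref{eq--adj}) and (\ref{eq--Klower}), $L_{\min}(\bar\cG_1)\leq c_0q\epsilon+b$. This contradicts (\ref{eq--G}) for $e\gg0$. Hence $J\subset I_Z$.

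\smallskip
\emph{The slope.} Let $\cQ$ be the semistable quotient of $\bar J$ with slope $\mu_{\min}(\bar J)$. The map $J\to\nu_*\cQ$ is nonzero. Either it is nonzero on $J_0$, or it factors through $J/J_0$. So one of $F^e_*\cG_0$ and $F^e_*\cG_1$ has a nonzero map to $\nu_*\cQ$. By (\ref{eq--adj}), (\ref{eq--Klower}) and (\ref{eq--G}), for $e\gg0$ we obtain
$$L_{\max}(\cQ)\geq-(c_0+c_1+1)\epsilon.$$
The rank of $\cQ$ is at most $Vd'^n+n$. So for large $p$, (\ref{eq--strong}) gives $\mu_{\min}(\bar J)=\mu(\cQ)\geq-c'\epsilon$.
\end{stepb}

\begin{stepb}
We conclude by iteration. A finite sum of $(d',c')$-controlled ideals is $(d',c')$-controlled, because it is a quotient of their direct sum. Let $I$ be $(d,c)$-controlled. For each component $Y\supset Z$ of its zero locus, we add to $I$ the ideal $J$ of Step \ref{step--ideal}. We get a $(d',c')$-controlled ideal $I'$ with
$$\dim\cO_{X,z}/I'_z<\dim\cO_{X,z}/I_z.$$
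The zero ideal is $(1,0)$-controlled. Starting from it, we repeat this construction $n$ times. The constants that occur depend only on $n$, $r$ and $V$, so we may choose $\epsilon_0$ and $p_0$ for which all the repetitions are possible. We obtain $n+1$ proper ideals of $\cO_{X,z}$ whose quotients have strictly decreasing dimensions. This is absurd, because $\dim\cO_{X,z}\leq n-1$.\qedhere
\end{stepb}
\end{proof}

\section{Varieties of globally $F$-regular type}\label{sec5}

We return to complex varieties and combine the two preceding sections.

\subsection{Proofs of the main results}

\begin{thm}\label{thm--vol}
Let $(X,\Delta)$ be a potentially klt pair and put $D=-(K_X+\Delta)$. Then $\vol(D_s)=\vol(D)$ for general $s$.
\end{thm}

\begin{proof}
Let $(X',\Delta')$ and $D'$ be as in Theorem \ref{thm--nefmodel}, and put $n=\dim X$. Choose $r$ with $rD'$ Cartier, and a very ample divisor $H$ on $X'$ with $H-D'$ ample. Let $\epsilon_0$ and $p_0$ be given by Theorem \ref{thm--gap} for $n$, $r$ and $H^n$. We may take $\epsilon_0$ rational. The divisor $D'+\epsilon_0H$ is ample.

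For general $s$ the characteristic is at least $p_0$, and $(X'_s,\Delta'_s)$ is $F$-pure by Remark \ref{rem--F}\,(2). Also $H_s$ is very ample, and $H_s-D'_s$ and $D'_s+\epsilon_0H_s$ are ample. By Theorem \ref{thm--gap}, $D'_s$ is nef. The relation $f^*D=g^*D'+E$, with $E$ effective and $g$-exceptional, persists for general $s$. Therefore
$$\vol(D_s)=\vol(D'_s)=(D'_s)^n=(D')^n=\vol(D).\qedhere$$
\end{proof}

\begin{thm}\label{thm--main}
Let $(X,\Delta)$ be a potentially klt pair. If $-(K_{X_s}+\Delta_s)$ is big for a dense set of $s$, then $(X,\Delta)$ is of log Fano type. In particular, this holds if $(X,\Delta)$ is of dense globally $F$-regular type.
\end{thm}

\begin{proof}
By Theorem \ref{thm--vol}, $-(K_X+\Delta)$ is big, so Lemma \ref{lem--bigfano} applies. The last assertion follows from Remark \ref{rem--F}\,(1).
\end{proof}

In the presence of a plt complement, being potentially klt can be tested on its reduced part.

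\begin{lem}\label{lem--plt}
Let $(X,B)$ be a projective plt pair such that $K_X$ is $\Q$-Cartier and $K_X+B\sim_\Q0$. If $\sigma_S(B)<1$ for every component $S$ of $\lfloor B\rfloor$, then $(X,0)$ is potentially klt.
\end{lem}

\begin{proof}
Let $\pi\colon W\to X$ be a log resolution of $(X,B)$, and let $S_W$ be the strict transform of $\lfloor B\rfloor$. Since $(X,B)$ is plt, $S_W$ is smooth and $A_{W,S_W}\leq C_1A_{X,B}$ for some constant $C_1\geq1$.

Fix $a\in(0,1)$ larger than all the numbers $\sigma_S(B)$, and an ample divisor $H$ on $W$. For each rational $t\in(0,1]$ we can write
$$\pi^*B+tH\sim_\Q G_1+G_2,$$
where $0\leq G_1\leq aS_W$, and $G_2\geq0$ has no component in common with $S_W$. The numerical classes of the divisors $G_2$ form a bounded set. So the multiplicities of $G_2$ and of $G_2|_{S_W}$ at all points are less than a constant $C_2\geq1$ independent of $t$. By inversion of adjunction, $(W,S_W+C_2^{-1}G_2)$ is lc. Letting $t\to0$, and writing $C=C_1C_2$, we obtain
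$$\sigma_v(B)\leq a\,v(B)+CA_{X,B}(v).$$
We also have $\sigma_v(B)\leq v(B)$. We average these inequalities with weights $\frac1{2C}$ and $1-\frac1{2C}$:
$$\sigma_v(B)\leq\Bigl(1-\frac{1-a}{2C}\Bigr)v(B)+\frac12A_{X,B}(v).$$
Since $A_X(v)=v(B)+A_{X,B}(v)$, the lemma follows.
\end{proof}

\begin{thm}\label{thm--plt}
Let $X$ be a normal projective variety of dense globally $F$-regular type. Suppose that there is a plt pair $(X,B)$ such that $K_X+B\sim_\Q0$ and $S=\lfloor B\rfloor$ is irreducible. Then $X$ is of Fano type.
\end{thm}

\begin{proof}
Being of Fano type descends along small birational morphisms. So by Remark \ref{rem--F}\,(4) we may assume that $X$ is $\Q$-factorial. By Lemma \ref{lem--plt} and Theorem \ref{thm--main}, it is enough to show that $\sigma_S(B)<1$.

\begin{stepc}\label{step--reduce}
We reduce the problem to finding a rational function with a pole along $S$.

Put $B_0=B-S$. For small rational $t>0$ the pair $(X,B+tB_0)$ is plt, and its log canonical divisor is $\Q$-linearly equivalent to $tB_0$. By Theorem \ref{thm--gmm} there is a $B_0$-MMP $X\dashrightarrow X'$ after which $B_0$ is semi-ample. It does not contract $S$, because $S$ is not a component of $B_0$. Let $S'$ be the transform of $S$. We obtain a contraction $f\colon X'\to Z$ and an ample $\Q$-divisor $H$ on $Z$ with
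$$K_{X'}+S'\sim_\Q-f^*H.$$
Both $X'$ and $Z$ are of dense globally $F$-regular type.

Suppose that we have a rational function $h$ with the following property:
\begin{itemize}
\item[$(*)$] $h$ has a pole along $S'$, and no other component of its polar divisor on $X'$ has image in $Z$ containing $f(S')$.
\end{itemize}
Choose an effective $H'\sim_\Q H$ whose support contains the images of these other components and does not contain $f(S')$. The divisor $f^*H'$ corresponds to an effective $B_1\sim_\Q B_0$ on $X$. The support of $B_1$ contains every divisor contracted by the MMP, and it does not contain $S$. For small rational $u>0$, the divisor $S+B_1+u\ddiv(h)$ is effective and has coefficient less than one along $S$. Thus $\sigma_S(B)<1$.
\end{stepc}

\begin{stepc}
Suppose that $f$ is birational. If $f$ contracted $S'$, then $K_Z\sim_\Q-H$ would be $\Q$-Cartier and $K_{X'}+S'=f^*K_Z$. Then $Z$ would not be klt, contrary to Remark \ref{rem--F}\,(3). So $f$ is an isomorphism over the generic point of $f(S')$, and any $h$ with a pole along $S'$ satisfies $(*)$.
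\end{stepc}

\begin{stepc}
Suppose that $f$ is not birational. Let $Y$ be a very general fiber and put $S_Y=S'|_Y$. Then $(Y,S_Y)$ is plt and $K_Y+S_Y\sim_\Q0$.

For a dense set of $s$, the divisor $-K_{X'_s}$ is big. It is then big on the generic fiber of $f_s$, and by semicontinuity it is big on $Y_s$. So $(S_Y)_s$ is big, and there is a nonconstant rational function $h_s$ on $Y_s$ with poles only along $(S_Y)_s$. Let $m_s$ be its largest pole order. The divisor $(S_Y)_s+\frac1{m_s}\ddiv(h_s)$ is effective and misses some component of $(S_Y)_s$. One component $S_1$ of $S_Y$ is missed for a dense set of $s$. By Lemma \ref{lem--lift}, $\sigma_{S_1}(S_Y)=0$.

As a scheme with a divisor, $(Y,S_Y)$ is isomorphic to the geometric generic fiber of $(X',S')$ over $Z$. Since $S'$ is irreducible, the Galois group of $\C(Z)$ permutes the components of $S_Y$ transitively. Hence $\sigma_{S_i}(S_Y)=0$ for every component $S_i$. By Lemma \ref{lem--plt}, $(Y,0)$ is potentially klt. By Theorem \ref{thm--vol}, $S_Y\sim_\Q-K_Y$ is big.

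Thus $S'$ is big over $Z$. So there is a rational function $h$ on $X'$ whose only horizontal pole is $S'$. It satisfies $(*)$, and Step \ref{step--reduce} completes the proof.\qedhere
\end{stepc}
\end{proof}

\subsection{Corollaries}

\begin{cor}\label{cor--smooth}
Let $X$ be a smooth projective variety of dense globally $F$-regular type. If $-K_X$ is nef, or if some $|-mK_X|$ with $m>0$ has a smooth irreducible member, then $X$ is of Fano type.
\end{cor}

\begin{proof}
If $-K_X$ is nef, then $\sigma_v(-K_X)=0$ for all $v$. If $S\in|-mK_X|$ is smooth and $m\geq2$, then $\sigma_v(-K_X)\leq\frac1mv(S)\leq\frac12A_X(v)$. In both cases Theorem \ref{thm--main} applies. If $m=1$, we apply Theorem \ref{thm--plt} to $(X,S)$.
\end{proof}

We end with a criterion for log Fano type that uses only birational invariants of the reductions.

\begin{cor}\label{cor--uniform}
Let $(X,\Delta)$ be a projective klt pair and put $D=-(K_X+\Delta)$. The following are equivalent.
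\begin{enumerate}[(1)]
\item $(X,\Delta)$ is of log Fano type.
\item There is $\delta>0$ such that, for a dense set of $s$, the divisor $D_s$ is big and $(X_s,\Delta_s+(1+\delta)\Gamma_s)$ is lc for some effective $\Gamma_s\sim_\Q D_s$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). Then $D$ is big, and there is an effective $\Gamma\sim_\Q D$ with $(X,\Delta+(1+\delta)\Gamma)$ klt for some $\delta>0$. Spreading out a log resolution gives (2).

Assume (2). By Lemma \ref{lem--lift}, $D$ is pseudo-effective and $\sigma_E(D)\leq\frac1{1+\delta}A_{X,\Delta}(E)$ for every prime divisor $E$ over $X$. So $(X,\Delta)$ is potentially klt, and (1) follows from Theorem \ref{thm--main}.
\end{proof}

\end{document}
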